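# Is It Hard to Find a Ramanujan 2-Lift?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the following $\mathsf{BL}(d,\lambda)$ problem. Given a simple graph of maximum degree at most $d$, put signs on its edges so that every eigenvalue of the signed adjacency matrix lies in $[-\lambda,\lambda]$, or report that this is impossible. For $d$-regular graphs and $\lambda=2\sqrt{d-1}$, this asks for a 2-lift whose new eigenvalues obey the Ramanujan bound. Bilu and Linial conjectured that such a lift always exists, and their conjecture was recently refuted.

Our first result is that, for every fixed $d\ge3$, it is $\mathsf{NP}$-complete to decide whether a connected $d$-regular graph has such a lift. The problem stays hard with a constant additive gap.

Our second result concerns bipartite graphs, where the bound $2\sqrt{d-1}$ can always be met in polynomial time. We prove that $\mathsf{BL}(d,\lambda)$ is $\mathsf{NP}$-hard on bipartite graphs for every $\lambda$ with $2.7\le\lambda<2\sqrt{d-1}$. The bound of Marcus, Spielman and Srivastava is therefore the exact point at which the bipartite problem becomes easy.

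## 1 Introduction

Bilu and Linial [BL06] proposed building expanders by repeated 2-lifts. A 2-lift of a graph $G$ is specified by a *signing* $s:E(G)\to\{\pm1\}$. Its eigenvalues are those of $G$ together with those of the signed adjacency matrix $A_s$. The quality of the best lift is thus measured by
$$\rho(G)\triangleq\min_s\|A_s\|,$$
and they made the following conjecture.

**Conjecture 1 (Bilu–Linial).** *Every $d$-regular graph $G$ satisfies $\rho(G)\le2\sqrt{d-1}$.*

Marcus, Spielman and Srivastava [MSS15] proved that every graph of maximum degree $d$ has a signing whose *largest* eigenvalue is at most $2\sqrt{d-1}$. This proves the conjecture for bipartite graphs, and for these graphs a good signing can now be found in polynomial time [JSS26, Xu26b]. In general the conjecture is false: Xu [Xu26a] found a cubic counterexample, and Beiruty [Bei26] found counterexamples in every degree $d\ge3$.

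So some regular graphs have a Ramanujan 2-lift and others do not, and one would like to tell them apart. The computational question predates the counterexamples. Carlson et al. [CCC+19] proved that signing a symmetric matrix to bound its largest eigenvalue is $\mathsf{NP}$-complete. Their hard instances are weighted matrices, and the case of adjacency matrices, which motivated their work, was left open. We study it in the following form.

**Problem 1 (The $\mathsf{BL}(d,\lambda)$ problem).** *Given a simple graph $G$ of maximum degree at most $d$,*

- *find a signing $s$ with $\|A_s\|\le\lambda$,*
- *or report that there is none.*

We keep $d$ and $\lambda$ fixed for two reasons. Expander constructions work at a fixed degree. Also, hardness for one prescribed $\lambda$ is stronger than hardness when $\lambda$ is part of the input, and it lets us locate the value at which the complexity changes.

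### 1.1 Our Results

Our first result settles the complexity of the problem at the Ramanujan bound, in every degree.

**Theorem 1.** *For every $d\ge3$ there is $\delta>0$ such that, given a connected simple $d$-regular graph $G$, it is $\mathsf{NP}$-hard to distinguish*
$$\rho(G)\le2\sqrt{d-1}\qquad\text{from}\qquad\rho(G)\ge2\sqrt{d-1}+\delta .$$
*In particular, deciding whether $\rho(G)\le2\sqrt{d-1}$ is $\mathsf{NP}$-complete.*

**Remark 1.** Theorem 1 goes beyond the existence of counterexamples [Xu26a, Bei26]. Unless $\mathsf{NP}=\mathsf{coNP}$, the counterexamples have no characterisation by polynomial-size certificates. Unless $\mathsf P=\mathsf{NP}$, the algorithms of [JSS26, Xu26b] cannot be extended to all regular graphs, even under the promise that a Ramanujan signing exists.

For bipartite graphs the answer at $2\sqrt{d-1}$ is always yes. Our second result shows that lowering the threshold by any small amount makes the problem hard.

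**Theorem 2.** *For every $d\ge3$ and every real $\lambda$ with $2.7\le\lambda<2\sqrt{d-1}$ there is $\delta>0$ such that, given a bipartite graph $G$ of maximum degree at most $d$, it is $\mathsf{NP}$-hard to distinguish $\rho(G)\le\lambda$ from $\rho(G)\ge\lambda+\delta$.*

**Remark 2.** A signed bipartite graph has a symmetric spectrum. Theorem 2 therefore also shows that minimising the *largest* eigenvalue of a signed adjacency matrix is $\mathsf{NP}$-hard, which settles the case left open in [CCC+19]. Moreover, this problem has no polynomial-time approximation scheme unless $\mathsf P=\mathsf{NP}$, even on subcubic bipartite graphs.

### 1.2 Our Techniques

Our starting point is the hardness proof of Jourdan, Macgregor and Sun [JMS22] for the algorithmic Kadison–Singer problem. They turn a formula in which two clauses share at most one literal into an isotropic family of vectors. Sign patterns make the off-diagonal entries of $\sum vv^\intercal$ cancel in an intended solution. Any entry that survives is exposed by a test vector supported on two coordinates. Isotropy makes all the constraints tight at once, so a violated constraint cannot borrow slack from its neighbours. We use this idea as the logical core of both reductions.

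**Proof Sketch of Theorem 1.** The proof has four steps.

1. In [JMS22] the vectors are prescribed, whereas a signing may flip each entry separately. We therefore store a variable in the entrywise product of two vectors with the same support. This gives an $\mathsf{NP}$-complete problem, $\mathsf{Iso\text{-}Sign}$: can vectors with given supports and weights be signed so that all off-diagonal entries cancel?
2. We express this problem as the condition $D-A_s\succeq0$ for a subcubic bipartite graph and a diagonal matrix $D$. Long paths play the role of weighted edges.
3. We simulate $D$ by attaching small graphs, which we call gadgets. By [MSS15], bipartite gadgets alone cannot produce a no-instance at $2\sqrt{d-1}$. A triangle, however, affects the two ends of the spectrum differently, and the *average* of the two effects does not depend on its sign. From triangles we build gadgets whose average effect is as close as we like to any sufficiently large number. Only this average matters, because the graph from Step 2 is bipartite.
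4. We make the graph regular using trees and signed hypercubes.

**Proof Sketch of Theorem 2.** Steps 1 and 2 are unchanged, and Step 4 is not needed. Below $2\sqrt{d-1}$, trees already realise all the effects required in Step 3, so the whole graph is bipartite.

### 1.3 Related Work

Hardness of the Kadison–Singer discrepancy problem for general vectors was proved in [JMS22] and independently by Spielman and Zhang [SZ22]; see also Vagnozzi [Vag26]. Those reductions choose the vectors freely. To our knowledge, no hardness result was known for $\rho(G)$ on unweighted graphs.

Upper bounds on $\rho(G)$ for general graphs have been improved in several recent papers [XZ26, LZ26, Hua26, Bei26]. Jadbabaie, Saberi and Sra [JSS26] give a randomised algorithm that comes within a factor $\sqrt2$ of the Ramanujan bound.

Some of our ingredients have precedents. That odd cycles can force a graph past the Ramanujan bound is the discovery of [Xu26a, Bei26]. Lemma 2 is a self-contained form of this phenomenon, and we claim no priority for it. Realising a dense set of values by a tree recursion is in the spirit of Shearer's theorem on limit points of spectral radii [She89] and of the gadgets of Bezáková et al. [BGGŠ21] for the matching polynomial. Identity (5) is the standard ground-state transform, and the signed hypercube is due to Huang [Hua19].

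### 1.4 Notation

We write $q\triangleq d-1$. The vector $\mathbf 1_i$ is the indicator of coordinate $i$, and $A\succeq B$ means that $A-B$ is positive semi-definite. *Switching* at a vertex negates the signs of its edges, which conjugates $A_s$ by a diagonal $\pm1$ matrix. All constants may depend on $d$ and $\lambda$, but not on the instance.

## 2 Gadgets with a Prescribed Load

This section builds the gadgets that simulate diagonal entries. To treat both theorems together, we fix $d\ge3$ and one of two settings.

- **Regular setting:** $\lambda=2\sqrt q$ and $f=\tau_0=1/\sqrt q$.
- **Bipartite setting:** $2.7\le\lambda<2\sqrt q$, $f=0$, and $\tau_0$ is the smaller root of $\tau+1/\tau=\lambda$. In this setting all gadgets are required to be trees.

### 2.1 Construction

Let $X$ be a graph of maximum degree at most $d$. We say that a vertex $v$ has $d-\deg v$ *free slots*. For a signing $s$ and $\sigma\in\{+,-\}$, define
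$$K^\sigma_s(X)\triangleq\lambda I-\sigma A_s-f\cdot\operatorname{diag}(d-\deg v).$$
The last term accounts for what will later be attached to the free slots to make the graph regular.

A *gadget* is a graph $L$ of maximum degree at most $d$ with a root $o$ of degree at most $q$. One slot of the root is reserved for the edge that will attach $L$ to another graph. This slot is not counted as free in $K^\sigma_s(L)$. The *load* of $L$ is
$$t^\sigma_s(L)\triangleq\sup_x\big\{2x(o)-x^\intercal K^\sigma_s(L)x\big\}\in(0,\infty].$$
If $K^\sigma_s(L)$ is positive definite, the load is the $(o,o)$ entry of its inverse. By scaling, for every real $y\neq0$,
$$\inf_x\big\{x^\intercal K^\sigma_s(L)x\pm2y\,x(o)\big\}=-t^\sigma_s(L)\,y^2.\tag{1}$$
When the load is finite we have $K^\sigma_s(L)\succeq0$, so (1) also holds for $y=0$.

We call $L$ *balanced with value* $\tau<\infty$ if

- every signing satisfies $t^+_s(L)+t^-_s(L)\ge2\tau$, and
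- some signing satisfies $t^+_s(L)=t^-_s(L)=\tau$.

The *join* of gadgets $L_1,\dots,L_j$, where $0\le j\le q$, consists of a new root adjacent to the roots of the $L_i$. Let $F(y)\triangleq1/(\lambda-y)$ for $y<\lambda$, and $F(y)\triangleq\infty$ otherwise. The function $F$ is convex and non-decreasing.

**Lemma 1.** *The join $L$ of $L_1,\dots,L_j$ satisfies*
$$t^\sigma_s(L)=F\Big((q-j)f+\sum_i t^\sigma_s(L_i)\Big).$$
*If each $L_i$ is balanced with value $\tau_i$, and $y\triangleq(q-j)f+\sum_i\tau_i<\lambda$, then $L$ is balanced with value $F(y)$.*

*Proof.* The new root has diagonal entry $\lambda-(q-j)f$. Fix $x(o)$, optimise over each $L_i$ using (1), and then optimise over $x(o)$. This gives the formula.

For the second claim, under any signing the arguments of $F$ for $\sigma=+$ and $\sigma=-$ have average at least $y$. By convexity and monotonicity, the two loads have average at least $F(y)$. Both loads equal $F(y)$ when each $L_i$ is given a signing that attains its value. ∎

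In the regular setting $F(qf)=f$. So a single vertex is balanced with value $f$, and so is every tree gadget. To exceed $f$ we use triangles.

**Lemma 2.** *In the regular setting there is a balanced gadget whose value $\tau_1$ satisfies $f<\tau_1<1$.*

*Proof.* Put $r=\sqrt q$. Since $q\ge2$, we have $r+2/r\ge2\sqrt2$ and $r+1/r\ge3/\sqrt2>2.12$.

Let $\Delta$ be a triangle rooted at one of its vertices. In $K^\sigma_s(\Delta)$ the root has diagonal entry $r+2/r$, and the other two vertices have $r+1/r$. Let $\varepsilon$ be $\sigma$ times the product of the three edge signs. After switching, a Schur complement shows that the load is
$$t_\varepsilon=\left(r+\frac2r-\frac{2}{r+1/r-\varepsilon}\right)^{-1}=\frac{r\,(q+1-\varepsilon r)}{q^2+q+2-\varepsilon r(q+2)}.$$
The expression in parentheses is at least $2\sqrt2-2/1.12>1$, so $0<t_-<t_+<1$. Every signing has the two loads $t_+$ and $t_-$ in some order, and both orders occur. Adding the two fractions gives
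$$\frac{t_++t_-}2=f\cdot\left(1+\frac{2q-4}{q^4+q^3+q^2+4}\right)\ge f .$$

Let $\Delta'$ be the join of a single copy of $\Delta$. By Lemma 1 its loads are
$$t'_\pm=F\big(t_\pm+(q-1)f\big)=\frac1{r+1/r-t_\pm}<0.9 .$$
Since $F$ is strictly convex where it is finite and $t_+\ne t_-$, we get $(t'_++t'_-)/2>F(qf)=f$.

Finally, let $L$ be the join of two copies of $\Delta'$. Under every signing, the two arguments of $F$ in Lemma 1 have average exactly $y=t'_++t'_-+(q-2)f$. Both equal $y$ when the two triangles have opposite sign products. By convexity, $L$ is balanced with value
$$\tau_1=F(y)=\frac1{r+2/r-t'_+-t'_-}<\frac1{2\sqrt2-1.8}<1 .$$
Moreover $y>qf$, so $\tau_1>f$. ∎

### 2.2 Analysis

We now show that repeated joins approximate every value above $\tau_0$.

**Lemma 3.** *In either setting, for all $\tau>\tau_0$ and $\eta>0$ there is a balanced gadget with value in $[\tau-\eta,\tau]$. It is built from single vertices and triangles by joins.*

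*Proof.* Let $S$ be the closure of the set of values of such gadgets. It suffices to show that $[\tau_0,\infty)\subseteq S$. A *gap* of a set in an interval is an open subinterval that misses the set. We use three facts.

(a) If $\tau^{(1)},\dots,\tau^{(j)}\in S$, $j\le q$, and $y=(q-j)f+\sum_i\tau^{(i)}<\lambda$, then $F(y)\in S$. This follows from Lemma 1 and continuity.

(b) Suppose that a compact set $Z\subseteq[a,b]$ contains $a$ and $b$, and has gaps of length at most $w$. Then the set of sums of $j$ elements of $Z$ contains $ja$ and $jb$, and has gaps of length at most $w$ in $[ja,jb]$. To see this, move the summands from $a$ to $b$ one at a time.

(c) We have $F^{-1}(\tau)=\lambda-1/\tau\le q\tau$, because $q\tau+1/\tau\ge2\sqrt q$. Equality holds only in the regular setting with $\tau=f$. Also, $F^{-1}$ stretches subintervals of $(0,m]$ by a factor of at least $1/m^2$.

**Case 1: the regular setting.** Both $f$ and $\tau_1$ lie in $S$. Let $w$ be the supremum of the gap lengths of $S$ in $[f,\tau_1]$, with $w=0$ if there are no gaps. Let $\Sigma$ be the set of sums of $q$ elements of $S\cap[f,\tau_1]$. By (b), its gaps in $[qf,q\tau_1]$ have length at most $w$.

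By (a) and (c), $F^{-1}$ maps each gap of $S$ in $[f,\tau_1]$ to a gap of $\Sigma$ in $[qf,q\tau_1]$. Hence $w\le\tau_1^2w$. Since $\tau_1<1$, we get $w=0$, and so $[f,\tau_1]\subseteq S$.

**Case 2: the bipartite setting.** Here $\tau_0<1/2$, because $\lambda>5/2$. Paths rooted at an end have values $F(0),F(F(0)),\dots$, which increase to $\tau_0$. So $\tau_0\in S$. Put
$$m\triangleq\max\big(S\cap[\tau_0,2\tau_0]\big),\qquad g\triangleq2\tau_0-m .$$
Let $w$ be the supremum of the gap lengths of $S$ in $[\tau_0,m]$. Let $\Sigma$ be the set of sums of at least one and at most $q$ elements of $S\cap[\tau_0,m]$.

For $j\ge1$ we have $(j+1)\tau_0-jm\le g$. Together with (b), this shows that the gaps of $\Sigma$ in $[\tau_0,qm]$ have length at most $\max(w,g)$. Since $F^{-1}$ maps $[\tau_0,m]$ into $[\tau_0,qm)$, the argument of Case 1 gives $w\le m^2\max(w,g)$. As $m<1$, it follows that $w\le g$.

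Suppose that $g>0$. Then the compact set $\Sigma$ contains a point $y$ with $\lambda-1/m<y\le\lambda-1/m+g$. Since $m(m+g)<1$, we have $y<\lambda$ and
$$m<F(y)\le\frac m{1-gm}\le m+g=2\tau_0 .$$
This contradicts the choice of $m$. Hence $g=w=0$, and $[\tau_0,2\tau_0]\subseteq S$.

**Extending the interval.** Suppose that $[\tau_0,b]\subseteq S$, where $b\ge\tau_1$ in Case 1 and $b\ge2\tau_0$ in Case 2. The sums allowed in (a) then cover $[F^{-1}(\tau_0),qb]$. By (c), $qb>F^{-1}(b)$, so $S$ contains a strictly longer interval starting at $\tau_0$. Since $S$ is closed, it contains $[\tau_0,\infty)$. ∎

## 3 $\mathsf{NP}$-Hardness of $\mathsf{BL}(d,\lambda)$

Section 3.1 defines the intermediate problem $\mathsf{Iso\text{-}Sign}$ and proves it $\mathsf{NP}$-complete. Section 3.2 reduces it to graph signing and proves Theorem 2. Section 3.3 makes the graphs regular and proves Theorem 1.

### 3.1 $\mathsf{NP}$-Completeness of $\mathsf{Iso\text{-}Sign}$

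**Problem 2 ($\mathsf{Iso\text{-}Sign}$).** *The input is a set $R$ of coordinates and a family of columns, such that*

1. *each column $c$ has a weight $\omega_c\in\{1,2,4\}$ and a support $R_c\subseteq R$ with $2\le|R_c|\le6$, and*
2. *each coordinate lies in at least $2$ and at most $25$ supports.*

*The question is whether there are vectors $u_c\in\{0,\pm1\}^R$, with support exactly $R_c$, such that $M\triangleq\sum_c\omega_cu_cu_c^\intercal$ is diagonal.*

The diagonal part $W$ of $M$ does not depend on the signs, and its entries are at most $100$. The problem thus asks whether the vectors $\sqrt{\omega_c}\,W^{-1/2}u_c$ can be made isotropic. The entries of $M$ are integers. So if $M\ne W$, then, as in [JMS22], some vector $y=\mathbf 1_i\pm\mathbf 1_j$ with $i\neq j$ satisfies
$$y^\intercal(M-W)y\ge2.\tag{2}$$

We reduce from the following $\mathsf{NP}$-complete problem.

**Problem 3 (Positive 1-in-3-SAT [GJ79, problem LO4]).** *Given clauses of three distinct unnegated variables, is there an assignment that makes exactly one variable true in each clause?*

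**Theorem 3.** *$\mathsf{Iso\text{-}Sign}$ is $\mathsf{NP}$-complete.*

*Proof.* Membership in $\mathsf{NP}$ is clear. After exchanging true and false in Problem 3, we may require exactly *two* true variables in each clause.

Replace every occurrence of a variable by a new variable, and link consecutive occurrences by equality constraints. Call both clauses and equalities *constraints*. Each variable now lies in at most three constraints. Two constraints share at most one variable, and each constraint meets at most six others.

Every constraint $C$ receives two coordinates $C^0$ and $C^1$. Every variable $x$ receives two columns $P_x$ and $Q_x$ of weight $1$, both with support $\{C^0,C^1:x\in C\}$. We also add the following *slack columns*, whose supports have size two.

| Support | Condition | Slack columns |
|---|---|---|
| $\{C^0,C^1\}$ | $C$ is a clause | one of weight $4$ |
| $\{C^0,C'^0\}$ or $\{C^1,C'^1\}$ | $C\ne C'$ share a variable | one of weight $2$ |
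| $\{C^0,C'^1\}$ | $C\ne C'$ share a variable | two of weight $1$ |

Each coordinate lies in at least $4$ and at most $6+1+18=25$ supports, so the instance is valid. A slack column affects only one off-diagonal pair, to which it adds $\pm\omega_c$ with either sign available.

Write $p_x(i)=u_{P_x}(i)$ and $h_x(i)=u_{P_x}(i)\,u_{Q_x}(i)$. For $i\neq j$ in their support, the columns $P_x$ and $Q_x$ together contribute
$$p_x(i)\,p_x(j)\,\big(1+h_x(i)h_x(j)\big)\tag{3}$$
to $M(i,j)$. This is $\pm2$ if $h_x(i)=h_x(j)$, and $0$ otherwise.

**A satisfying assignment makes $M$ diagonal.** Set $h_x(C^0)=1$. Set $h_x(C^1)=1$ if $x$ is true, and $h_x(C^1)=-1$ if $x$ is false. Set all $p_x(i)=1$, except that for each equality $C$ we set $p_x(C^1)=-1$ for one of its two variables.

For an equality, the two contributions to $M(C^0,C^1)$ are both zero or are opposite. For a clause they sum to $4$, which the slack column cancels. If $C\neq C'$ share a variable, then (3) equals $\pm2$ on the pairs in the second row of the table, and $0$ or $\pm2$ on those in the third row. The slack columns cancel these values. No column contributes to any other pair.

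**If $M$ is diagonal, there is a satisfying assignment.** Let $C\neq C'$ share the variable $x$. No other variable contributes to $M(C^0,C'^0)$, so (3) must cancel a slack column of weight $2$. Hence $h_x(C^0)=h_x(C'^0)$, and likewise $h_x(C^1)=h_x(C'^1)$.

The product $h_x(C^0)h_x(C^1)$ is therefore the same for all constraints $C$ containing $x$. Declare $x$ true if this product is $1$. In $M(C^0,C^1)$, each true variable of $C$ contributes $\pm2$ and each false one contributes $0$. For an equality the sum is $0$, so its two variables agree. For a clause the sum is $\pm4$, so exactly two of its three variables are true. ∎

### 3.2 From $\mathsf{Iso\text{-}Sign}$ to Graphs

Let $\beta\triangleq\lambda-f(d-3)$, which is the diagonal entry of $K^\sigma_s$ at a vertex of degree three. Let $\varphi\triangleq3/\beta$. In both settings,
$$0<\varphi<2\qquad\text{and}\qquad\max(2,1+\varphi)<\beta-\tau_0.\tag{4}$$
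Indeed, in the regular setting $\beta=\sqrt q+2/\sqrt q\ge2\sqrt2$, so $1+\varphi<2.07$, while $\beta-\tau_0=\sqrt q+1/\sqrt q>2.12$. In the bipartite setting $1+\varphi<2.12$, while $\beta-\tau_0=1/\tau_0>2.25$.

We first allow ourselves a diagonal matrix.

**Lemma 4.** *There are constants $\Lambda$ and $N$ with the following property. From an $\mathsf{Iso\text{-}Sign}$ instance one can construct, in polynomial time, a bipartite graph $Y$ with degrees $2$ and $3$ and a diagonal matrix $D$ such that:*

1. *$D_v=\beta$ if $\deg v=3$. If $\deg v=2$, then $D_v$ belongs to a fixed finite set of numbers smaller than $\beta-\tau_0$.*
2. *For a yes-instance, some signing of $Y$ satisfies $D-A_s\succeq0$.*
3. *For a no-instance, every signing of $Y$ admits a vector $x$ with at most $N$ non-zero entries, $\|x\|_\infty\le4$, and $x^\intercal(D-A_s)x\le-1/\Lambda$.*

*Proof.* Put $\gamma=1/4000$ and $b=1/\min(1,\varphi)$. Let $\Lambda\ge20000\,b/\gamma$ be a multiple of $8$.

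Consider the incidence graph between coordinates and columns. Its degrees lie between $2$ and $25$. Replace each vertex of degree $m$ by a path with $4(m-1)$ edges, called its *spine*. The vertices at positions $0,4,\dots,4(m-1)$ are the *ports* of the spine, and position $0$ is its *anchor*. For each incidence $i\in R_c$, join a port of $i$ to a port of $c$ by a path with $\ell_c\triangleq\Lambda/\omega_c$ edges, called a *link*. Each port is used once.

This defines $Y$. It is bipartite, since all links have even length and all ports are at even positions. Its vertices of degree three are at pairwise distance at least $4$, and all anchors have degree two.

Let $\psi_v=\varphi$ if $\deg v=3$, and $\psi_v=1$ otherwise. At the anchor $v$ of a column $c$ let $\mu_v=(1-\gamma)\,\omega_c(|R_c|-1)/\Lambda$, and elsewhere let $\mu_v=0$. Define
$$D_v\triangleq\sum_{v'\sim v}\frac{\psi_{v'}}{\psi_v}-\mu_v .$$
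A vertex of degree three has $D_v=3/\varphi=\beta$. A vertex of degree two has $D_v+\mu_v\in\{2,1+\varphi\}$. Item 1 now follows from (4).

Substituting $x(v)=\psi_v\,\xi(v)$ and expanding gives
$$x^\intercal(D-A_s)x=\mathcal E(\xi)-\sum_v\mu_v\,\xi(v)^2,\qquad\mathcal E(\xi)\triangleq\sum_{vv'\in E(Y)}\psi_v\psi_{v'}\big(\xi(v)-s_{vv'}\xi(v')\big)^2.\tag{5}$$
Each coefficient $\psi_v\psi_{v'}$ is $1$ or $\varphi$. On a link, only the two end edges can have coefficient $\varphi$.

By switching, we may assume that all edges are positive except possibly the first edge of each link, counted from the coordinate end. Denote the sign of this edge on the link $(i,c)$ by $u_c(i)$. Signings of $Y$ of this form correspond exactly to choices of the vectors $u_c$.

Write $y_i$ and $z_c$ for the values of $\xi$ at the anchors of $i$ and $c$, and put
$$T\triangleq\sum_c\omega_c\sum_{i\in R_c}\big(z_c-u_c(i)y_i\big)^2,\qquad U\triangleq\sum_c\omega_c(|R_c|-1)z_c^2 .$$
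Then $\sum_v\mu_v\xi(v)^2=(1-\gamma)U/\Lambda$. Completing the square in each $z_c$ gives
$$T-U=\sum_c\omega_c\big(z_c-\langle u_c,y\rangle\big)^2+y^\intercal(W-M)y.\tag{6}$$

**Yes-instances.** Choose the $u_c$ so that $M=W$. Then $T\ge U$ for every $\xi$, by (6).

For an incidence $(i,c)$, follow the route from the anchor of $i$ along its spine, across the link, and along the spine of $c$ to its anchor. The route has at most $192$ spine edges. Up to signs, the differences in (5) along the route telescope to $z_c-u_c(i)y_i$. Apply the Cauchy–Schwarz inequality, dividing the coefficients of the spine edges by $25$. This gives
$$\big(z_c-u_c(i)y_i\big)^2\le(\ell_c+5000\,b)\Big(\mathcal E_{ic}+\frac{\mathcal E_i+\mathcal E_c}{25}\Big),$$
where $\mathcal E_{ic}$, $\mathcal E_i$ and $\mathcal E_c$ are the parts of $\mathcal E(\xi)$ on the link and on the two spines.

By the choice of $\Lambda$, we have $\ell_c+5000\,b\le(1+\gamma)\ell_c$. Each spine occurs in at most $25$ incidences. Summing over the incidences therefore gives
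$$\mathcal E(\xi)\ge\frac{T}{(1+\gamma)\Lambda}\ge\frac{(1-\gamma)U}{\Lambda}.$$
By (5), $D-A_s\succeq0$.

**No-instances.** Any signing has $M\ne W$. Take $y=\mathbf 1_i\pm\mathbf 1_j$ as in (2), and set $z_c=\langle u_c,y\rangle$. Then $T-U\le-2$ by (6). Also,
$$U\le5\sum_c\omega_cz_c^2\le10\,\big(W(i,i)+W(j,j)\big)\le2000 .$$

Let $\xi$ be constant on each spine, with these values. On each link $(k,c)$, let it move from $u_c(k)y_k$ to $z_c$ in $\ell_c$ equal steps. The coefficients on a link sum to at most $\ell_c+2\le(1+\gamma)\ell_c$, so $\mathcal E(\xi)\le(1+\gamma)T/\Lambda$. By (5),
$$x^\intercal(D-A_s)x\le\frac{(T-U)+\gamma(T+U)}{\Lambda}\le-\frac1\Lambda .$$
The vector $x$ is supported on at most $52$ spines and $300$ links, so we may take $N=52\cdot97+300\Lambda$. Finally, $\|\xi\|_\infty\le2$ and $\varphi<2$ give $\|x\|_\infty\le4$. ∎

We now replace the diagonal matrix by gadgets.

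**Lemma 5.** *In either setting there is a constant $\delta'>0$ with the following property. From an $\mathsf{Iso\text{-}Sign}$ instance one can construct, in polynomial time, a graph $X$ of maximum degree at most $d$ such that:*

1. *For a yes-instance, some signing satisfies $K^+_s(X)\succeq0$ and $K^-_s(X)\succeq0$.*
2. *For a no-instance and every signing, $K^+_s(X)$ or $K^-_s(X)$ has an eigenvalue at most $-\delta'$.*

*In the bipartite setting, $X$ is bipartite.*

*Proof.* Take $Y$ and $D$ from Lemma 4, and let $\eta=1/(32\Lambda N)$. Every vertex $v$ of degree two has $\beta-D_v>\tau_0$. By Lemma 3 there is a balanced gadget $L_v$ whose value $\tau_v$ satisfies
$$\beta-D_v-\eta\le\tau_v\le\beta-D_v .$$
Attach the root of $L_v$ to $v$ by an edge, and call the resulting graph $X$. For vertices of degree three in $Y$, put $\tau_v=0$.

Only finitely many gadgets are needed. They do not depend on the instance, so they can be built into the reduction. In the bipartite setting they are trees, so $X$ is bipartite. Every vertex of $Y$ has degree three in $X$, and hence diagonal entry $\beta$ in $K^\sigma_s(X)$. Below, $A_s$ denotes the signed adjacency matrix of $Y$.

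**Yes-instances.** Sign $Y$ as in Lemma 4, and sign each gadget so that both of its loads equal its value. Fix a vector $x$ on $Y$. By (1), the infimum of the form $K^\sigma_s(X)$ over all extensions of $x$ is
$$x^\intercal\big(\beta I-\operatorname{diag}(\tau_v)-\sigma A_s\big)x\ \ge\ x^\intercal(D-\sigma A_s)x .$$
The right-hand side is non-negative for $\sigma=+$. Since $Y$ is bipartite, $D+A_s$ is conjugate to $D-A_s$, so it is non-negative for $\sigma=-$ as well.

**No-instances.** Fix a signing of $X$, and take $x$ from Lemma 4. Let $x^+=x$, and obtain $x^-$ by negating $x$ on one side of the bipartition of $Y$. Let $Z$ consist of the support of $x$ together with the gadgets attached to it.

By (1), the infimum of the form $K^\sigma_s(X)$ over the extensions of $x^\sigma$ supported on $Z$ is
$$x^\intercal(\beta I-A_s)x-\sum_v t^\sigma_s(L_v)\,x(v)^2,$$
where $v$ ranges over the vertices in the support of $x$ that carry a gadget. This value may be $-\infty$. Because the gadgets are balanced, its average over $\sigma\in\{+,-\}$ is at most
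$$x^\intercal(\beta I-A_s)x-\sum_v\tau_v\,x(v)^2\le x^\intercal(D-A_s)x+\eta\|x\|^2\le-\frac1\Lambda+16N\eta<0 .$$
So for some $\sigma$, the principal submatrix of $K^\sigma_s(X)$ on $Z$ has a negative eigenvalue.

This submatrix has bounded size, and its entries come from a fixed finite set. There are finitely many such matrices, so their negative eigenvalues are all at most some constant $-\delta'<0$. Eigenvalue interlacing completes the proof. ∎

*Proof of Theorem 2.* In the bipartite setting, $K^\pm_s(X)=\lambda I\mp A_s$. By Lemma 5, yes-instances give $\rho(X)\le\lambda$ and no-instances give $\rho(X)\ge\lambda+\delta'$. The result follows from Theorem 3. ∎

### 3.3 Making the Graph Regular

From now on we work in the regular setting. We need a graph that fills two free slots at a cost of at most $f$ each. Huang [Hua19] showed that the $d$-dimensional hypercube has a signed adjacency matrix $H$ with $H^2=dI$. Let $B$ be this signed hypercube with one edge $vv'$ removed, and let $A_B$ be its signed adjacency matrix.

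**Lemma 6.** *For both choices of $\sigma$, every vector $x$ on $B$, and all real $y,y'$,*
$$x^\intercal(\lambda I-\sigma A_B)x-2y\,x(v)-2y'x(v')\ge-f\,(y^2+y'^2).$$

*Proof.* Since $2y\,x(v)\le fy^2+\sqrt q\,x(v)^2$, and likewise for $v'$, it suffices to show that
$$\lambda I-\sigma A_B\succeq\sqrt q\,\big(\mathbf 1_v\mathbf 1_v^\intercal+\mathbf 1_{v'}\mathbf 1_{v'}^\intercal\big).$$
Put $H'=\sigma H$ and $w_\pm=(\mathbf 1_v\pm H'(v,v')\mathbf 1_{v'})/\sqrt2$. After restoring the deleted edge, the claim reads
$$\lambda I-H'\succeq(\sqrt q-1)\,w_+w_+^\intercal+(\sqrt q+1)\,w_-w_-^\intercal .$$
The left-hand side is positive definite, with inverse $(\lambda I+H')/(\lambda^2-d)$, and $\lambda^2-d=3q-1$. We have $w_\pm^\intercal H'w_\pm=\pm1$ and $w_+^\intercal H'w_-=0$. The claim is therefore equivalent to the two inequalities
$$(\sqrt q\mp1)(2\sqrt q\pm1)=2q\mp\sqrt q-1\le3q-1,$$
and both hold. ∎

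*Proof of Theorem 1.* The problem is in $\mathsf{NP}$: given a signing, we test whether the integer matrix $4qI-A_s^2$ is positive semi-definite.

For hardness, take $X$ from Lemma 5, and fix an integer $h\ge2df/\delta'$. To every free slot of $X$ attach a complete $q$-ary tree of depth $h$, and call the result $X_1$. Take two copies of $X_1$, and pair the free slots of the first copy with those of the second. For each pair add a new copy of $B$, joining $v$ to one slot and $v'$ to the other. The resulting graph $G$ is simple and $d$-regular, and it is constructed in polynomial time.

We can choose the pairing so that $G$ is connected. Every component of $X$ contains a gadget, and hence a vertex of degree at most two. So every component of $X_1$ has a leaf, which has $q\ge2$ free slots. Number the components cyclically. Link the $i$-th component of the first copy to the $i$-th and $(i+1)$-st components of the second copy, and pair the remaining slots arbitrarily.

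**Yes-instances.** Sign $X$ as in Lemma 5, and sign the trees arbitrarily. Each tree has load $f$, so (1) gives $K^\sigma_s(X_1)\succeq0$ for both $\sigma$. Use this signing on both copies of $X_1$, use Huang's signing on the copies of $B$, and make the connecting edges positive.

By Lemma 6, the quadratic form of $\lambda I-\sigma A_s$ on $G$ is at least the sum of the forms $K^\sigma_s(X_1)$ on the two copies. It is therefore non-negative for both $\sigma$, and $\rho(G)\le\lambda=2\sqrt{d-1}$.

**No-instances.** Fix a signing of $G$, and restrict it to one copy of $X_1$. By Lemma 5 there are $\sigma$ and a unit vector $x$ on $X$ with $x^\intercal K^\sigma_s(X)x\le-\delta'$.

On each attached tree, $\lambda I-\sigma A_s$ is positive definite. The entry of its inverse at the root is
$$f_h=f\cdot\frac{h+1}{h+2},$$
as follows from $f_0=1/\lambda$ and $f_{j+1}=1/(\lambda-qf_j)$. Extend $x$ to a vector $\tilde x$ on $X_1$ by minimising the form $\lambda I-\sigma A_s$ over the tree coordinates. Then
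$$\tilde x^\intercal(\lambda I-\sigma A_s)\tilde x=x^\intercal K^\sigma_s(X)x+(f-f_h)\sum_{v}(d-\deg_Xv)\,x(v)^2\le-\delta'+\frac{df}{h+2}\le-\frac{\delta'}2 .$$
On a tree attached to $v$, the vector $\tilde x$ equals $x(v)$ times a fixed vector, up to the signs of its entries. Hence $\|\tilde x\|^2\le C$ for a constant $C$. Since $X_1$ is an induced subgraph of $G$, the signing of $G$ has norm at least $\lambda+\delta'/(2C)$.

Together with Theorem 3, this proves the theorem with $\delta=\delta'/(2C)$. ∎

## 4 Conclusion

Recognising the $d$-regular graphs that have a Ramanujan 2-lift is $\mathsf{NP}$-complete for every $d\ge3$. On bipartite graphs of maximum degree $d$, the signing problem changes from $\mathsf{NP}$-hard to polynomial exactly at $2\sqrt{d-1}$. Both results come from placing an isotropic encoding of a formula inside an unweighted graph.

Three questions remain. First, our gaps $\delta$ are very small. For bipartite graphs of maximum degree $d$, the bounds $\sqrt d\le\rho(G)\le2\sqrt{d-1}$ give a 2-approximation, and we do not know whether this factor is optimal. Second, the graphs in Theorem 2 are not regular, and it would be good to have the same threshold for regular bipartite graphs. Third, we make no claim about base graphs that are themselves Ramanujan; for these, Xu [Xu26a] asks whether Conjecture 1 holds.

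## References

[Bei26] J. Beiruty. Counterexamples to the Bilu–Linial signing conjecture in every degree $d\ge3$ and an improved upper bound. arXiv:2611.37383, 2026.

[BGGŠ21] I. Bezáková, A. Galanis, L. A. Goldberg, and D. Štefankovič. The complexity of approximating the matching polynomial in the complex plane. *ACM Transactions on Computation Theory*, 13(2), 2021.

[BL06] Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica*, 26(5):495–519, 2006.

[CCC+19] C. Carlson, K. Chandrasekaran, H.-C. Chang, N. Kakimura, and A. Kolla. Spectral aspects of symmetric matrix signings. In *MFCS*, 2019.

[GJ79] M. R. Garey and D. S. Johnson. *Computers and Intractability*. W. H. Freeman, 1979.

[Hua19] H. Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. *Annals of Mathematics*, 190(3):949–955, 2019.

[Hua26] Z. Huang. A $\sqrt2$-approximation to the Bilu–Linial conjecture. arXiv:2609.17551, 2026.

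[JMS22] B. Jourdan, P. Macgregor, and H. Sun. Is the algorithmic Kadison–Singer problem hard? arXiv preprint, May 2022.

[JSS26] A. Jadbabaie, A. Saberi, and S. Sra. Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time. arXiv:2609.23855, 2026.

[LZ26] F. Lin and H. Zhou. Improved bounds for the Bilu–Linial conjecture via spectral recovery from mixed determinantal polynomials. arXiv:2609.15715, 2026.

[MSS15] A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Annals of Mathematics*, 182(1):307–325, 2015.

[She89] J. B. Shearer. On the distribution of the maximum eigenvalue of graphs. *Linear Algebra and its Applications*, 114/115:17–20, 1989.

[SZ22] D. A. Spielman and P. Zhang. Hardness results for Weaver's discrepancy problem. In *APPROX/RANDOM*, 2022.

[Vag26] D. Vagnozzi. Hardness of algorithmic Kadison–Singer problem from approximate hypergraph colouring. arXiv:2611.27740, 2026.

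[Xu26a] Z. Xu. A 3-regular counterexample to the Bilu–Linial signing conjecture. arXiv:2609.15591, 2026.

[Xu26b] Z. Xu. A deterministic polynomial-time algorithm for the Bilu–Linial signing problem on bipartite graphs. arXiv:2610.09972, 2026.

[XZ26] Z. Xu and X. Zhang. An improved upper bound for the Bilu–Linial conjecture via interlacing families. arXiv:2606.28797, 2026.
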